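# A short proof of a uniform kernel for Pathwidth-η Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazy, Greilhuber, Hartmann and Sharma proved that Pathwidth-η Deletion has a kernel with $g(\eta,\beta)|M|^{60}$ vertices. Here $M$ is a given set whose deletion leaves pathwidth at most $\eta$ and elimination distance at most $\beta$ to caterpillar forests. We give a short, self-contained proof of their theorem, including its guarantee that the kernel is a minor of the input. The proof also lowers the exponent from 60 to 10.

## 1. Introduction

Fix integers $\eta,\beta\ge0$. A *solution* of a graph $G$ is a set $S\subseteq V(G)$ with $\mathrm{pw}(G-S)\le\eta$.

The graphs of pathwidth at most 1 are those whose components are caterpillars. The *elimination distance* $\mathrm{ed}(H)$ to this class [6] is 0 if $\mathrm{pw}(H)\le1$. Otherwise it is $1+\min_v\mathrm{ed}(H-v)$ if $H$ is connected, and the maximum over the components of $H$ if not. Equivalently, it is the least depth of an elimination forest, as in [1].

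An *instance* is a triple $(G,k,M)$ with $k\ge 0$, $M\subseteq V(G)$, $\mathrm{pw}(G-M)\le\eta$ and $\mathrm{ed}(G-M)\le\beta$. It is a *yes-instance* if $G$ has a solution of size at most $k$.

**Theorem.** *For all fixed $\eta,\beta\ge0$, a polynomial-time algorithm turns any instance $(G,k,M)$ into an equivalent instance $(G',k',M)$ such that $k'\le|M|$ and $G'$ is a minor of $G$ with at most $g(\eta,\beta)|M|^{10}$ vertices. If the input is a no-instance, then $k'=k$. One can take $g(\eta,\beta)=(\eta+\beta+2)^{O(\beta+1)}$.*

### Previous work

Fomin, Lokshtanov, Misra and Saurabh [2] gave kernels of size $O(k^{c(\eta)})$ for deletion to treewidth, pathwidth or treedepth at most $\eta$. Giannopoulou, Jansen, Lokshtanov and Saurabh [3] made the exponent independent of $\eta$ for treedepth. They also showed that this is impossible for treewidth, even with the vertex cover number as parameter, unless NP ⊆ coNP/poly.

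The theorem above with exponent 60 is the main theorem of Ghazy, Greilhuber, Hartmann and Sharma [1]. Theirs is the only previous proof I know. They conjecture a uniform kernel in the parameter $k$ alone, and we do not settle that conjecture.

### What is new

The proof in [1, Sections 4–6] has three phases. It first bounds the number of components of $G-M$. It then enlarges the modulator by a "polishing set" in order to bound the degrees of the vertices of $M$. Finally it enlarges the modulator again to create protrusions, which it reduces. We never enlarge the modulator and have no protrusion phase. There are three simplifications.

1. **One witness suffices.** To restore a deleted edge we move intervals in one direction only, so only the neighbour that starts last matters. One edge rule with a short proof (Rule 2) then handles components, elimination trees and pendant vertices together. The elimination-tree rule of [1] needs two kinds of witnesses, ancestor types and a case distinction.
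2. **Caterpillars are folded explicitly.** One direct rearrangement (Rule 3) replaces both the inductive embedding lemma and the two-level selection of popular neighbourhoods in [1].
3. **The reduced graph is counted directly.** One linear recurrence, used three times, bounds the elimination forest.

Several ingredients are inherited. Marking the components of largest pathwidth for each pair of neighbours is due to Bodlaender, Jansen and Kratsch [4]. Using many disjoint paths to confine a solution follows [2, 3, 5]. From [1] we take the ideas of moving part of a subtree next to a witness, trading solution vertices in a caterpillar for an outside vertex, and shortening bare spines. All of these are proved here in the form we need.

Besides textbook facts, we use two published results. Elimination distance to a minor-closed class does not increase under taking minors [6]. The pathwidth of a graph of bounded pathwidth can be computed in linear time [7].

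## 2. Layouts

Put $w=\eta+1$ and $n=|M|$. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ that have a neighbour in $X$ in the graph $G$. We say that $X$ *sees* the vertices of $N(X)$. We write $\mathrm{pw}(X)$ for $\mathrm{pw}(G[X])$.

Having a solution of size at most $k$ is a minor-closed property. If $S$ is a minimum solution of a graph $H$ and $\mathrm{pw}(H[P])\le\eta$, then
$$|S\cap P|\le|N_H(P)\setminus S|,\tag{1}$$
because $(S\setminus P)\cup N_H(P)$ is also a solution.

A *layout* of a graph assigns a closed interval $I(u)=[\ell(u),r(u)]$ to each vertex $u$ so that the intervals of adjacent vertices meet. The *load* of a point is the number of intervals containing it. The load of the layout is the largest load of a point. Reading bags as points shows that the least load of a layout of $H$ is $\mathrm{pw}(H)+1$.

The intervals of a connected vertex set $X$ together form an interval, the *span* of $X$. We say that $X$ is *inside* a vertex $y$ if its span lies in the interior of $I(y)$. A layout of load at most $w$ has two elementary properties.

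**(L1)** The points just to the right of a right endpoint $r(u)$ have smaller load than $r(u)$.

**(L2)** Let $Y$ be a vertex set. Among more than $2w|Y|$ disjoint connected sets, one is inside each of its neighbours in $Y$.

For (L2), each of the at most $2|Y|$ endpoints of the intervals of $Y$ lies in at most $w$ of the spans. So some span contains none of these endpoints. If that span meets $I(y)$ for some $y\in Y$, it lies in the interior of $I(y)$.

**Stretching.** To *stretch* a point $p$, add 1 to all left endpoints greater than $p$ and to all right endpoints at least $p$. This preserves intersections and the load of the layout. The intervals that contained $p$ now contain the *window* $[p,p+1]$, and all others miss it.

**Caterpillars.** A *spine* of a caterpillar is a path $s_1\dots s_L$, with $L\ge1$, such that every other vertex is a leaf attached to this path. From now on, "leaf" means a vertex off the chosen spine. The *standard layout* gives $s_i$ the interval $[i,i+1]$ and gives the leaves of $s_i$ distinct points of $(i,i+1)$. Its load is at most 2.

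**Threading.** Suppose that every point of an interval $J$ has load at most $w-1$, and some $c\in J$ has load at most $w-2$. To *thread* a caterpillar along $J$ at $c$, stretch $c$ and fill the window with a scaled standard layout, in either direction. Then prolong the intervals of the two ends of the spine outwards to the ends of the stretched $J$. The load remains at most $w$.

## 3. The reduction rules

If $k\ge n$, then $M$ is a solution, and we output the edgeless graph on $M$ with $k'=0$. From now on assume $k<n$.

### Parts

We build a rooted tree of vertex sets, called *parts*. Different nodes count as different parts even if their sets coincide.

- The root is $V(G)\setminus M$. Its children are the components of $G-M$.
- For a component $P$ that is not a caterpillar, choose a *head* $h\in P$ with $\mathrm{ed}(G[P]-h)<\mathrm{ed}(G[P])$. The children of $P$ are the components of $G[P]-h$, and they are treated recursively.
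- A component $K$ that is a caterpillar is a *terminal* part. Fix a spine $s_1\dots s_L$ of it. The children of $K$ are its *stars* $B_1,\dots,B_L$, where $B_i$ consists of $s_i$ and its leaves.
- The star $B_i$ has head $s_i$. Its children are its leaves, as singletons.

Parts other than stars and leaves are *upper* parts. A *segment* of a terminal part $K$ is a union of consecutive stars of $K$. A star of $K$ is *bare* if it sees no vertex outside $K$. The construction gives the following.

**(T1)** Upper parts have depth at most $\beta+1$. Non-root parts are connected, and parts of equal depth are disjoint.

**(T2)** If $P$ is not terminal, there are no edges between different children of $P$. Every neighbour of a child lies in $N(P)$ or is the head of $P$.

**(T3)** An upper part has at most $\beta$ neighbours outside $M$, and they are heads of its proper ancestors. Hence every part or segment has at most $\beta+2$ neighbours outside $M$.

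### Light and heavy sets

Put $\lambda=k+4w+3$. Two vertices, possibly equal, are *linked* if there are $\lambda$ disjoint connected sets that each see both. A set is *linked* if every two of its vertices, possibly equal, are linked.

A part or segment $P$ is *light* if $N(P)\cap M$ is linked, and *heavy* otherwise. Put
$$q(P)=\begin{cases}w+\beta+2&\text{if $P$ is light,}\\ n+\beta+2&\text{if $P$ is heavy,}\end{cases}\qquad t(P)=(2w+1)(q(P)+1).$$
Let $t_0$ be the constant value of $t(P)$ for light $P$.

### Marking

For each non-terminal part $P$ and each pair $(x,y)$ of vertices, possibly equal, consider the children of $P$ that see both $x$ and $y$. The $t(P)$ of largest pathwidth are *$(x,y)$-marked*. Ties are broken arbitrarily, and all are marked if there are fewer than $t(P)$. The remaining ones are *$(x,y)$-spare*.

A part is *$(x,y)$-dominated* if it or one of its ancestors is $(x,y)$-spare.

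### The rules

Apply the following rules as long as possible, recomputing the tree and the marks after each application. In Rules 2 and 3, the vertex $m$ need not belong to $M$.

**Rule 1.** Delete a component of $G$ that is disjoint from $M$.

**Rule 2.** Let $Q$ be a part and $m\in N(Q)$. If $Q$ is $(m,x)$-dominated for every $x\in N(Q)$, delete an edge $mv$ with $v\in Q$.

**Rule 3.** Let $D$ be a segment of a terminal part $K$ such that $Z=N(D)\setminus K$ is linked. If exactly $2t_0+1$ stars of $D$ see a vertex $m\in Z$, delete an edge $mv$ with $v$ in the middle one of these stars.

**Rule 4.** If a segment $D$ consists of more than $3w+3$ stars, all bare, delete its leaves and contract its spine to a path on $3w+3$ vertices.

## 4. The rules are safe

Each rule produces a minor, so it maps yes-instances to yes-instances. We prove the converse. For Rule 1 it holds because the deleted component has pathwidth at most $\eta$.

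### Common setting for Rules 2 and 3

Suppose that $G-mv$ has a solution of size at most $k$, but $G$ does not. Fix a minimum solution $S$ of $G-mv$ and a layout $I$ of $(G-mv)-S$ of load at most $w$. Since $S$ is not a solution of $G$, we have $m,v\notin S$ and $I(m)\cap I(v)=\emptyset$. Reflecting the line if necessary, assume
$$r(m)<\ell(v).$$
The next two lemmas refer to this setting.

**Lemma 1.** *If $Z$ is linked, some point of load less than $w$ lies in $I(z)$ for all $z\in Z\setminus S$. In particular, $|Z\setminus S|<w$.*

*Proof.* We may assume $Z\setminus S\neq\emptyset$. Choose $x,y\in Z\setminus S$ with $\ell(x)$ largest and $r(y)$ smallest. Of the $\lambda$ disjoint connected sets that see $x$ and $y$, at least $4w+1$ avoid $S\cup\{m,v\}$. By (L2), one of them is inside both $x$ and $y$. A point just to the right of its span lies between $\ell(x)$ and $r(y)$, and it has load less than $w$ by (L1). ∎

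**Lemma 2.** *Let $P$ be a part or segment. Let $Y$ consist of $N(P)$ and the head of $P$, if it has one. Among any $t(P)$ disjoint connected subsets of $P\setminus\{m,v\}$, one avoids $S$ and is inside each of its neighbours in $Y\setminus S$.*

*Proof.* By (T3), together with Lemma 1 if $P$ is light, we have $|N(P)\setminus S|\le q(P)$. Hence $|Y\setminus S|\le q(P)+1$, and $|S\cap P|\le q(P)$ by (1). So at least $t(P)-q(P)>2w|Y\setminus S|$ of the sets avoid $S$. Apply (L2). ∎

### Rule 2

We find a part $W$ that makes room at a point of $I(m)$, and move to that point the vertices of $Q$ lying to its right.

The set $N(Q)\setminus S$ contains $m$. Choose $x$ in this set with $\ell(x)$ largest. Let $Q^*$ be an $(m,x)$-spare part that is $Q$ or an ancestor of $Q$, and let $P$ be its parent.

The part $P$ has $t(P)$ children that are $(m,x)$-marked, and they avoid $m$ and $v$. By Lemma 2 and (T2), one of them, $W$, avoids $S$ and is inside every vertex of $N(W)\setminus S$. These vertices include $m$ and $x$. Moreover, $\mathrm{pw}(W)\ge\mathrm{pw}(Q^*)$, and no edge joins $W$ to $Q^*$.

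Some point $p$ lies in at least $\mathrm{pw}(W)+1$ intervals of $W$. Then $\ell(x)<p<r(m)$. Put
$$R=\{u\in Q\setminus S:\ell(u)>p\}.$$
We have $v\in R$ and $\mathrm{pw}(W\cup R)=\mathrm{pw}(W)$.

We claim that $p\in I(y)$ for every $y\in N(W\cup R)\setminus S$. This holds for the neighbours of $W$, including $m$. For any other $y$, the interval $I(y)$ meets an interval of $R$, so $r(y)>p$. Also $\ell(y)\le p$: this follows from the definition of $R$ if $y\in Q$, and from the choice of $x$ if $y\in N(Q)$.

Erase the intervals of $W\cup R$. The load of $p$ drops to at most $w-\mathrm{pw}(W)-1$. Stretch $p$ and put an optimal layout of $G[W\cup R]$ in the window. By the claim, all edges leaving $W\cup R$ are represented, including $mv$. We have a layout of $G-S$ of load at most $w$, a contradiction. ∎

### Rule 3

Let $B_i$ be the star containing $v$. The segment $D$ is light, and on each side of $B_i$ it has $t_0$ stars that see $m$. By Lemma 2, it has stars $B_a$ and $B_b$, with $a<i<b$, that avoid $S$ and are inside $m$. Put
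$$D'=B_{a+1}\cup\dots\cup B_{b-1},$$
so that $N(D')\subseteq Z\cup\{s_a,s_b\}$. Let $c$ be the point that Lemma 1 gives for $Z$. In particular, $c\in I(m)$.

**Case 1: $|S\cap D'|\ge2$.** The set $S'=(S\setminus D')\cup\{m,s_b\}$ has size at most $k$. Put $J=I(m)$, and erase the intervals of $m$, $s_b$ and $D'\setminus S$. Now every point of $J$ has load at most $w-1$, and $c$ has load at most $w-2$.

Thread $G[D']$ along $J$ at $c$. Since $I(s_a)\subseteq J$, we can choose the direction so that the interval of $s_{a+1}$ meets that of $s_a$. Every interval of $Z\setminus S'$ contains the window, so it meets all intervals of $D'$. Thus $S'$ is a solution of $G$, a contradiction.

**Case 2: $|S\cap D'|\le1$.** If $S$ contains a spine vertex $s_j$ of $D'$, assume $j\ge i$ by reversing the numbering of the spine if necessary. Otherwise put $j=b-1$. Let
$$F=(B_{a+1}\cup\dots\cup B_j)\setminus S.$$
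Then $v\in F$ and $N(F)\setminus S\subseteq Z\cup\{s_a,s_b\}$.

Let $p$ be the rightmost of three points: $c$, a point just to the right of $r(s_a)$, and a point just to the right of $r(s_b)$. Then:

- $p$ lies in $I(m)$ and has load at most $w-1$, by (L1) and the choice of $c$;
- $r(s_a)<p$;
- every vertex of $N(F)\setminus S$ starts at or before $p$.

We fold into $p$ everything of $F$ that lies to its right. Stretch $p$, and give the window coordinates running from $a+1$ to $j+1$. Each $u\in F$ then has its standard interval $T(u)$ in the window. Change the interval of $u\in F$ according to its old position:

- if it ended before $p$, keep it;
- if it contained $p$, cut it off at the right end of $T(u)$;
- if it started after $p$, replace it by $T(u)$, and call $u$ *moved*.

In the last two cases the new interval contains $T(u)$. Note that $v$ is moved.

*All edges of $G-S$ are represented.* Only edges with an end in $F$ need checking. If neither end is moved, both intervals started at or before $p$. They met at the later of their left endpoints, and they still do.

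Now let $uy$ be an edge with $u$ moved. The old interval of $y$ did not end before $p$, because it met $I(u)$ or because $y=m$. If $y\in F$, the new intervals contain $T(u)$ and $T(y)$, which meet. If $y\notin F$, its old interval contained $p$, so its new interval contains the whole window.

*The load is at most $w$.* Outside the window no load has increased. A point $\tau$ of the window lies in at most $w-1$ intervals of unmoved vertices, since all of these contained $p$. It lies in at most two intervals of moved vertices.

Suppose it lies in two. By the form of the standard layout, one of them belongs to a spine vertex $s_e$ with $e<\tau$. The path $s_a\dots s_e$ avoids $S$. In the old layout, its first vertex ended before $p$ and its last vertex started after $p$. So the old interval of some $s_f$ with $a<f<e$ contained $p$. This interval has been cut off at $f+1\le e<\tau$. Hence at most $w-2$ intervals of unmoved vertices contain $\tau$.

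Thus $S$ is a solution of $G$, a contradiction. ∎

### Rule 4

Let $G'$ be the resulting graph and $A$ the new path. Suppose that a minimum solution $S$ of $G'$ has size at most $k$, and fix a layout of $G'-S$ of load at most $w$.

The path $A$ has at most two neighbours, so $|S\cap A|\le2$ by (1). Hence some $w+1$ consecutive vertices of $A$ avoid $S$. Their intervals have no common point, so two of these vertices, $x$ and $y$, satisfy $r(x)<\ell(y)$.

The intervals of the vertices strictly between $x$ and $y$ on $A$ cover $J=[r(x),\ell(y)]$. Erase them. Now every point of $J$ has load at most $w-1$. By (L1), a point just to the right of $r(x)$ has load at most $w-2$. Thread a copy of $G[D]$ along $J$ at this point, with its spine running in the same direction as $A$.

This gives a layout of $G''-S$ of load at most $w$. Here $G''$ arises from $G'$ by replacing the erased vertices with the copy of $G[D]$ and joining the ends of its spine to $x$ and $y$. Contracting the two remaining pieces of $A$ into the ends of this spine turns $G''$ into $G$. So $G$ also has a solution of size at most $k$. ∎

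## 5. The size of a reduced instance

Assume that no rule applies. In this section, $O(\cdot)$ hides factors that depend only on $\eta$ and $\beta$. Since $k<n$, we have $\lambda=O(n)$. We use two facts.

**(C1)** Let $U\subseteq V(G)$. In a family of disjoint connected sets, at most $\lambda|U|^2$ members $X$ are such that $N(X)\cap U$ is not linked.

Indeed, each such member sees an unlinked pair from $U$, and each unlinked pair is seen by fewer than $\lambda$ members. Taking $U=M$ at each depth shows that *there are only $O(n^3)$ heavy parts*.

**(C2)** Let $Q$ be a part other than the root or a star, and let $m\in N(Q)$. There is $x\in N(Q)$ such that $Q$ is not $(m,x)$-dominated. In particular, $Q$ is $(m,x)$-marked.

This holds because Rule 2 does not apply.

The next lemma is the reason why the exponent does not depend on $\beta$. Call a family of upper parts *closed* if it contains the parent of each of its non-root members.

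**Lemma 3.** *Let $\mathcal A$ be a closed family in which $E$ members are declared exceptional. Suppose that every $P\in\mathcal A$ has at most $(\beta+1)^2t(P)$ non-exceptional children in $\mathcal A$. Then $|\mathcal A|=O(E+n^4)$.*

*Proof.* Let $a_d$ be the number of members of depth $d$. Light parts have $t(P)=O(1)$, and the $O(n^3)$ heavy parts have $t(P)=O(n)$. Hence $a_0\le1$ and
$$a_{d+1}\le E+O(a_d)+O(n^4).$$
By (T1), the recurrence is applied at most $\beta+1$ times. ∎

**Step 1: two vertices of $M$.** For $m,x\in M$, let $\mathcal A_{m,x}$ be the family of upper parts that see $m$ and $x$ and are not $(m,x)$-dominated. It is closed, because no part meets $M$ and domination passes to descendants. Its non-root members are $(m,x)$-marked, so a part $P$ has at most $t(P)$ children in it. Lemma 3 gives $|\mathcal A_{m,x}|=O(n^4)$.

**Step 2: one vertex of $M$.** For $m\in M$, let $\mathcal A_m$ be the closed family of upper parts that see $m$. Declare the $O(n^5)$ members of $\bigcup_{x\in M}\mathcal A_{m,x}$ exceptional. By (C2), every non-exceptional child of $P$ in $\mathcal A_m$ is $(m,x)$-marked for some $x\notin M$. By (T3), $x$ is one of the at most $\beta$ heads of $P$ and its ancestors. So there are at most $\beta\,t(P)$ such children, and Lemma 3 gives $|\mathcal A_m|=O(n^5)$.

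**Step 3: all upper parts.** Declare exceptional the $O(n^6)$ upper parts that see a vertex of $M$. Any other non-root upper part has a neighbour, because Rule 1 does not apply. By (C2) and (T3), it is marked for a pair of heads of its proper ancestors. So a part $P$ has at most $\beta^2t(P)$ such children. By Lemma 3 there are $O(n^6)$ upper parts. Together with Step 2 and (T3), this gives
$$\sum_{K\text{ terminal}}|N(K)|=O(n^6).\tag{2}$$

**Step 4: stars.** Let $K$ be terminal, let $m\in N(K)$, and suppose that $\sigma$ stars of $K$ see $m$. Then $K$ contains $\lfloor\sigma/(2t_0+1)\rfloor$ disjoint segments, each with exactly $2t_0+1$ stars that see $m$. For each such segment $D$, the set $N(D)\setminus K=N(D)\cap N(K)$ is not linked, because Rule 3 does not apply. Since $|N(K)|\le n+\beta$, (C1) with $U=N(K)$ gives $\sigma=O(n^3)$.

By (2), there are therefore $O(n^9)$ pairs $(B,m)$ in which $B$ is a star and $m$ is a neighbour of $B$ outside its terminal part. In particular, there are $O(n^9)$ non-bare stars.

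The number of maximal runs of bare stars is at most the number of non-bare stars plus the number of terminal parts. Each run has at most $3w+3$ stars, because Rule 4 does not apply. So there are $O(n^9)$ stars. A star has at most two neighbours within its terminal part, so
$$\sum_{B\text{ star}}(|N(B)|+1)=O(n^9).\tag{3}$$

**Step 5: leaves.** Each leaf of a star $B$ sees the head of $B$. By (C2) and (T2), it is marked for a pair of vertices taken from $N(B)$ and this head. Thus $B$ has at most $(|N(B)|+1)^2\,t(B)$ leaves.

For a light star this is $O(n)\cdot(|N(B)|+1)$, so by (3) the light stars have $O(n^{10})$ leaves in total. Each of the $O(n^3)$ heavy stars has $O(n^3)$ leaves.

Every vertex outside $M$ is the head of an upper part, the head of a star, or a leaf. Hence $|V(G)|=O(n^{10})$.

## 6. Proof of the theorem

The case $k\ge n$ was handled in Section 3. It is the only case in which $k$ changes, and it occurs only for yes-instances.

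Otherwise we apply the rules exhaustively. Each application keeps $k$ and the vertices of $M$, and replaces both $G$ and $G-M$ by minors. Pathwidth and elimination distance do not increase under taking minors, so the result is again an instance. By Section 4 it is equivalent to the input.

Each application decreases $|V(G)|+|E(G)|$ and can be found in polynomial time:

- The tree of parts is found by trying all heads recursively, to depth $\beta$.
- The pathwidths of the parts are at most $\eta$, so they can be computed by [7].
- Vertices $x,y$ are linked exactly when $G-\{x,y\}$ contains $\lambda$ disjoint paths from neighbours of $x$ to neighbours of $y$, with one-vertex paths allowed. This is a maximum-flow computation.
- There are polynomially many parts, segments and vertex pairs to inspect.

By Section 5, the final graph has at most $g(\eta,\beta)\,n^{10}$ vertices. Each of the three uses of Lemma 3 contributes a factor $(\eta+\beta+2)^{O(\beta+1)}$, and all other hidden factors are polynomial in $\eta+\beta+2$. This gives the stated bound on $g$. ∎

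A graph that is minor-minimal with no solution of size at most $k$ is returned unchanged by the algorithm. So the exponent 60 in the obstruction bound of [1] also drops to 10.
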